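\documentclass{amsart}
\usepackage{amssymb}
\title[Moments versus smoothness]{Moments versus smoothness in the CLT for a band matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\NNN}{{\mathcal{N}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\uv}{{\mathbf{e}}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Assumption}[subsection]{Assumption}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\begin{document}
\begin{abstract}
The central limit theorem of Anderson and Zeitouni covers polynomial statistics of symmetric random matrices whose entries are independent, have all moments, and have an arbitrary variance profile. We assume only $p>4$ moments. With deterministic centering, we show that the theorem holds throughout the model for test functions of H\"older class $C^r$ if and only if $r>2p/(p-2)$. With centering by the expectation, the condition $r>p/(p-2)$ is necessary, and it is sufficient when $p\le 12$; if all moments are bounded, then $r>8/7$ suffices. We assume neither a Poincar\'e inequality nor a lower bound on the variances.
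\end{abstract}
\maketitle

\section{Introduction}
Gaussian limits for linear statistics of the eigenvalues of large random matrices have a long history, see \cite{Jon,Joh}. Anderson and Zeitouni \cite{AZ} obtained such limits, with explicit mean and variance, for a model in which the variances of the entries depend on position in an essentially unrestricted way. Their main theorem is for polynomial test functions. They pass to $C^1$ functions for generalized Wigner and Wishart matrices whose entries satisfy a Poincar\'e inequality.

Here we ask how smooth a test function must be in the full model. As an illustration, take
$$X_{ij}=N^{-1/2}\varphi(i/N,j/N)^{1/2}\xi_{ij}\qquad(1\le i\le j\le N),$$
where the $\xi_{ij}$ are independent random signs and $\varphi\geq0$ is any symmetric continuous function on $[0,1]^2$. The function $\varphi$ may vanish on an arbitrary closed symmetric set, and the limiting spectral measure may have atoms. Let $\mu_N$ be the usual deterministic approximation to the spectral measure. Our results say that
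$$\trace f(X)-N\int f\,d\mu_N\qquad\mbox{and}\qquad \trace f(X)-E\trace f(X)$$
have Gaussian limits, the first for $f\in C^r$ with $r>2$, and the second for $f\in C^r$ with $r>8/7$.

In general the answer depends on the number $p$ of bounded moments of the entries. For the first statistic we determine the admissible H\"older exponents for every $4<p\le\infty$: they are exactly the $r>2p/(p-2)$. For the second we determine them for $4<p\le12$: they are exactly the $r>p/(p-2)$. For $p>12$ our result on the second statistic is incomplete, and places the critical exponent between $p/(p-2)$ and $8p/(7p-4)$.

The proofs rest on two estimates, neither of which requires any regularity of the limiting measure. The first bounds the variance. Changing a symmetric pair of entries one entry at a time leads to a determinant identity that involves only off-diagonal resolvent entries. We combine this identity with random restrictions on the discrete cube. The second estimate bounds the mean. It comes from a self-consistent equation whose error is measured relative to the imaginary part of the solution.

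For Wigner matrices the regularity question has been studied intensively. Lytova and Pastur \cite{LP} needed about five derivatives. Shcherbina \cite{Sh11} reached the Sobolev class $H^{3/2+\epsilon}$ with $4+\epsilon$ moments, Sosoe and Wong \cite{SW} reached $H^{1+\epsilon}$, and Landon and Sosoe \cite{LS} reached $H^{1/2+\epsilon}$ in the bulk for smooth entry laws. Nonconstant profiles are treated in \cite{LX,LLS,Lan} under nondegeneracy hypotheses that give a local law, and translation invariant band matrices are treated in \cite{Sh15}. For constant variance with a diagonal deformation, see Ji and Lee \cite{JL} and Dallaporta and F\'evrier \cite{DF}. The latter obtain the two kinds of centering for $C_c^7$ and $C_c^2$ test functions, respectively. Profiles without lower bounds are allowed by Chatterjee \cite{Cha} and by Adhikari, Jana and Saha \cite{AJS}, who take the entries to be smooth functions of Gaussian variables. The concentration inequalities of Guionnet and Zeitouni \cite{GZ} allow any profile, but require either a convex test function or a logarithmic Sobolev inequality. Our theorems do not supersede the results below one derivative for Wigner matrices. Indeed we show that such results are false in the full model.

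Several of our tools are borrowed. The dyadic decomposition into Poisson integrals is that of \cite{SW}, which builds on \cite{Joh,Sh11}. Random restrictions are standard in the analysis of Boolean functions \cite{OD}. The stability argument is a form of the hyperbolic contraction principle, cf.\ \cite{HRS,AEK}. The final comparison step is Lindeberg's method, which was applied to linear statistics in interpolated form in \cite{LP}.

The model is recalled in \S\ref{sec:model} and the results are stated in \S\ref{sec:main}. After some preliminaries in \S\ref{sec:tools}, we estimate the variance in \S\ref{sec:var} and the mean in \S\ref{sec:mean}. The limit theorems are deduced in \S\ref{sec:proofs}, and the counterexamples are constructed in \S\ref{sec:sharp}.

\section{The model}\label{sec:model}
We keep the setting of \cite[\S2]{AZ}, apart from the moment hypothesis.

\subsection{The matrices}
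Let $\theta$ be a probability measure on a Polish space of {\em colors}. Let $D$ and $d^{(2)}\ge0$ be bounded measurable functions of one color, and let $s^{(2)},s^{(4)}\ge 0$ be bounded measurable symmetric functions of two colors. We require $s^{(2)}$ and $s^{(4)}$ to be continuous $\theta\otimes\theta$-almost everywhere. We require their diagonal restrictions, as well as $D$ and $d^{(2)}$, to be continuous $\theta$-almost everywhere.

Each element $i$ of a countable set of {\em letters} has a color $c_i$. The real random variables $\xi_{ij}=\xi_{ji}$, indexed by unordered pairs of letters, are independent and centered, with
$$E\xi_{ii}^2=d^{(2)}(c_i),\qquad E\xi_{ij}^2=s^{(2)}(c_i,c_j),\qquad E\xi_{ij}^4=s^{(4)}(c_i,c_j)\qquad(i\ne j).$$
For a set $\NNN$ of $N$ letters, the matrix $X=X(\NNN)$ is given by
$$X_{ij}=D_i\delta_{ij}+W_{ij},\qquad D_i=D(c_i),\qquad W_{ij}=N^{-1/2}\xi_{ij}\qquad(i,j\in\NNN).$$

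\subsection{The deterministic centering}
Put $S_{ij}=s^{(2)}(c_i,c_j)/N$. For $\im z>0$ the system
\begin{equation}\label{eq:qve}
-1/m_i=z-D_i+\sum_jS_{ij}m_j,\qquad \im m_i>0,
\end{equation}
has a unique solution. Each $m_i(z)$ is the Stieltjes transform of a probability measure supported in $|x|\le|D|_\infty+2|s^{(2)}|_\infty^{1/2}$, see \cite[Theorem 2.1]{AEK}. Let $\mu_\NNN$ be the average of these $N$ measures. Expanding (\ref{eq:qve}) at $z=\infty$ shows that this is the measure called $\mu_\NNN$ in \cite{AZ}. We write $\langle\mu,f\rangle=\int f\,d\mu$.

\subsection{The limiting mean and variance}
Define formal power series by
\begin{align*}
\Phi(c,t)&=t\Big(1-D(c)t-t\int s^{(2)}(c,c')\Phi(c',t)\theta(dc')\Big)^{-1},\\
\Theta(x,y)&=\sum_{n\ge1}\frac1n\int\prod_{l=1}^n s^{(2)}(c_l,c_{l+1})\Phi(c_l,x)\Phi(c_l,y)\theta(dc_l)\qquad(c_{n+1}=c_1),\\
\Psi(x,y)&=\int(d^{(2)}(c)-2s^{(2)}(c,c))\Phi(c,x)\Phi(c,y)\theta(dc)\\
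&\quad+\frac12\int\big(s^{(4)}(c_1,c_2)-3s^{(2)}(c_1,c_2)^2\big)\prod_{l=1}^2\Phi(c_l,x)\Phi(c_l,y)\theta(dc_l).
\end{align*}
For a polynomial $q$ put
\begin{equation}\label{eq:limits}
E_q=\tfrac12\langle\Theta(t,t)+\Psi(t,t),tq'(t)\rangle,\qquad
\sigma_q^2=\langle2\Theta(x,y)+\Psi(x,y),xq'(x)yq'(y)\rangle.
\end{equation}
Here the bracket of two series is the sum of the products of corresponding coefficients.

\section{Assumptions and main theorems}\label{sec:main}
Fix $4<p\le\infty$.
\begin{Assumption}\label{ass}
In the setting of \S\ref{sec:model}, we are given sets $\NNN_k$ of letters, of cardinalities $N_k\to\infty$, whose empirical color distributions converge weakly to $\theta$. Moreover $M:=\sup_{i,j}E|\xi_{ij}|^p<\infty$. For $p=\infty$, the last condition is to hold for every finite exponent.
\end{Assumption}
\noindent The case $p=\infty$ is the hypothesis of \cite{AZ}. Put
$$Z_k(f)=\trace f(X(\NNN_k))-N_k\langle\mu_{\NNN_k},f\rangle,\qquad Z_k^\circ(f)=Z_k(f)-EZ_k(f).$$
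The result that we extend, and also use, is the following.

\begin{Theorem}[{\cite[Theorems 3.3 and 3.4]{AZ}}]\label{thm:AZ}
Let Assumption \ref{ass} hold with $p=\infty$, and let $q$ be a polynomial. Then $EZ_k(q)\to E_q$, and $Z_k^\circ(q)$ converges in distribution to a centered Gaussian variable of variance $\sigma_q^2$.
\end{Theorem}

For $r=n+\delta$, with $n\ge0$ an integer and $0<\delta\le1$, let $C^r$ be the space of functions whose derivatives of order $\le n$ are bounded and whose $n$th derivative is H\"older of exponent $\delta$. A {\em test function of class} $C^r$ is a real function that belongs to $C^r$ on each compact interval, and is bounded if $p<\infty$, or of polynomial growth if $p=\infty$. Put
$$r_p=\frac p{p-2},\qquad \bar r_p=\max\Big\{\frac p{p-2},\ \frac{8p}{7p-4}\Big\},\qquad r_\infty=1,\qquad \bar r_\infty=\frac87.$$
Thus $\bar r_p=r_p$ for $p\le12$, and always $\bar r_p<2$. The next lemma, proved in \S\ref{sec:proofs}, extends the formulas (\ref{eq:limits}).

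\begin{Lemma}\label{lem:extend}
Let Assumption \ref{ass} hold. There is a compact interval $I$ such that, for all polynomials $q$,
$$|E_q|\le C_r\|q\|_{C^r(I)}\quad(r>2r_p),\qquad\qquad \sigma_q\le C_r\|q\|_{C^r(I)}\quad(r>\bar r_p).$$
\end{Lemma}
\noindent A function in $C^r(I)$ is a limit of polynomials in $C^{r'}(I)$ for every $r'<r$. So the linear functional $E_f$ and the seminorm $\sigma_f$ are defined by continuity for $f$ of class $C^r$, in the respective ranges of $r$. We can now state our results.

\begin{Theorem}\label{thm:det}
Let Assumption \ref{ass} hold, and let $f$ be a test function of class $C^r$ with $r>2r_p$. Then $EZ_k(f)\to E_f$, and $Z_k(f)$ converges in distribution to a Gaussian variable of mean $E_f$ and variance $\sigma_f^2$.
\end{Theorem}

\begin{Theorem}\label{thm:rand}
Let Assumption \ref{ass} hold, and let $f$ be a test function of class $C^r$ with $r>\bar r_p$. Then $Z_k^\circ(f)$ converges in distribution to a centered Gaussian variable of variance $\sigma_f^2$.
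\end{Theorem}

\begin{Theorem}\label{thm:sharp}
For every $4<p\le\infty$ there are a model satisfying Assumption \ref{ass} and compactly supported functions $f_1\in C^{r_p}$ and $f_2\in C^{2r_p}$ such that neither $Z_k^\circ(f_1)$ nor $Z_k(f_2)$ converges in distribution. For $p=\infty$, the functions $f_1$ and $f_2$ can be taken once and twice continuously differentiable, respectively.
\end{Theorem}

Hence the range of $r$ in Theorem \ref{thm:det} is exact for every $p$, and the range in Theorem \ref{thm:rand} is exact for $p\le12$.

\section{Basic tools}\label{sec:tools}
\subsection{Notation and standard facts}
An {\em edge} is an unordered pair $e=\{i,j\}$ of indices, with $i=j$ allowed. Let $B_e$ be the symmetric matrix with ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. Let $\partial_e$ be the derivative in the direction $B_e$. We write $\uv_i$ for the coordinate vectors, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms.

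For real symmetric matrices, first and second order perturbation theory give
\begin{gather}
|\trace f(X)-\trace f(X')|\le|f'|_\infty\|X-X'\|_1,\label{eq:lip}\\
\partial_e\trace f(X)=\trace(B_ef'(X)),\qquad|\partial_e^2\trace f(X)|\le2|f''|_\infty.\label{eq:deriv}
\end{gather}
For $z=x+\ii\eta$ with $\eta>0$, the resolvent $G=(X-z)^{-1}$ satisfies
\begin{equation}\label{eq:ward}
\|G\|\le\frac1\eta,\qquad\sum_j|G_{ij}|^2=\frac{\im G_{ii}}{\eta},\qquad\int\im G_{ii}\,dx=\pi.
\end{equation}
We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} both for single variables and for blocks of variables.

Let $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. For a bounded function $g$ with bounded continuous derivative, put $[g]_\eta=|g|_\infty+\eta|g'|_\infty$. If $f=P_\eta*g$, then $|f'|_\infty\le|g'|_\infty$, $|f''|_\infty\le|g'|_\infty/\eta$, and
\begin{equation}\label{eq:poisson}
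f(X)_{ij}=\frac1\pi\int g(x)\im G_{ij}(x+\ii\eta)\,dx.
\end{equation}

\begin{Lemma}\label{lem:LP}
Let $f\in C^r(\RR)$ and $\eta_n=2^{-n}$. Then $f=\sum_{n\ge0}P_{\eta_n}*g_n$, with uniform convergence, where $[g_n]_{\eta_n}\le C_r\eta_n^r\|f\|_{C^r}$.
\end{Lemma}
\begin{proof}
Let $\hat\phi$ be smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define $\psi_0$ and $\psi$ by their Fourier transforms,
$$\hat\psi_0(u)=e^{|u|}\hat\phi(u),\qquad\hat\psi(u)=e^{|u|}(\hat\phi(u)-\hat\phi(2u)).$$
Put $g_0=\psi_0*f$, and $g_n=\eta_n^{-1}\psi(\cdot/\eta_n)*f$ for $n\ge1$. Since $\hat P_\eta(u)=e^{-\eta|u|}$, the $n$th partial sum is $\eta_n^{-1}\phi(\cdot/\eta_n)*f$, which tends to $f$ uniformly. The functions $\psi_0$ and $\psi_0'$ are integrable, because their transforms are Lipschitz with compact support. The functions $\psi$ and $\psi'$ are Schwartz and all their moments vanish. Taylor's formula now gives the bounds.
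\end{proof}

\section{The variance}\label{sec:var}
Throughout this section $f=P_\eta*g$ and $b=|g'|_\infty$. We first show that the trapezoidal rule, applied along one entry, has an error controlled by a single off-diagonal entry of the resolvent. Put
$$w_{ij}(X)=\int|G_{ij}(x+\ii\eta)|^2dx,\qquad\mbox{so that}\qquad\sum_jw_{ij}(X)=\frac\pi\eta$$
by (\ref{eq:ward}).

\begin{Lemma}\label{lem:trap}
Let $X$ be real symmetric, let $i\ne j$, and put $X'=X+tB_{\{i,j\}}$ with $t$ real. Then
$$\big|\trace f(X')-\trace f(X)-t\big(f'(X)_{ij}+f'(X')_{ij}\big)\big|\le6bt^2\big(w_{ij}(X)+w_{ij}(X')\big).$$
\end{Lemma}
\begin{proof}
Let $\lambda_l$, $\lambda_l'$ be the eigenvalues and $G$, $G'$ the resolvents of $X$, $X'$. Using the principal branch, put $\Lambda(z)=\sum_l(\log(\lambda_l'-z)-\log(\lambda_l-z))$. By (\ref{eq:poisson}) and integration by parts,
$$\trace f(X')-\trace f(X)=\frac1\pi\int g'(x)\im\Lambda(x+\ii\eta)\,dx.$$
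The function $\lambda\mapsto\im\log(\lambda-z)$ increases from $-\pi$ to $0$. The matrix $X'-X$ is a difference of two nonnegative matrices of rank at most one. Interlacing therefore gives $|\im\Lambda|<\pi$.

Now compute in two ways the characteristic polynomial of the nonsymmetric matrix $X+t\uv_i\uv_j^T=X'-t\uv_j\uv_i^T$. This gives
$$\det(X-z)\,(1+tG_{ij})=\det(X'-z)\,(1-tG_{ij}').$$
Let $u=\max(|tG_{ij}|,|tG_{ij}'|)$. If $u\le1/2$, it follows that
$$\im\Lambda=\im\log(1+tG_{ij})-\im\log(1-tG_{ij}').$$
Then $\im\Lambda-t\im(G_{ij}+G_{ij}')$ is at most $|tG_{ij}|^2+|tG_{ij}'|^2$ in absolute value. If $u>1/2$, the same difference is at most $\pi+2u\le6\pi u^2$ in absolute value. Multiply by $g'/\pi$, integrate, and apply (\ref{eq:poisson}) to $f'=P_\eta*g'$.
\end{proof}

\begin{Lemma}\label{lem:cube}
Let $F$ be a real function of independent uniform signs $\epsilon_j$. Suppose that $|F(\epsilon)-F(\epsilon')|^2\le\sum_ja_j\one_{\epsilon_j\ne\epsilon_j'}$ with $a_j\ge0$. Then $\Var F\le(2\sum_ja_j^2)^{1/2}$.
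\end{Lemma}
\begin{proof}
Let $m$ be a median of $F$. Let $\rho$ be the distance to the set $\{F\le m\}$ in the Hamming metric with weights $a_j$. Then $(F-m)_+^2\le\rho$. By Efron--Stein, $\Var\rho\le\frac14\sum a_j^2$. Since $\rho=0$ with probability at least $1/2$, we have $(E\rho)^2\le2\Var\rho$. The same argument applies to $(F-m)_-^2$.
\end{proof}

\subsection{Matrices of signs}
Let $A$ be any real symmetric $N\times N$ matrix, and let $\sigma_e$ be real numbers. Put
$$X(\epsilon)=A+\sum_e\sigma_e\epsilon_eB_e,\qquad F(\epsilon)=\trace f(X(\epsilon)),$$
where the $\epsilon_e$ are independent uniform signs. Write $\Var_T$ for the variance over the signs in a set $T$ of edges, the other signs being fixed. A symmetric matrix $\Delta$ supported in row and column $i$ has $\|\Delta\|_1\le2(\sum_j\Delta_{ij}^2)^{1/2}$. So (\ref{eq:lip}) and Lemma \ref{lem:cube} give
\begin{equation}\label{eq:row}
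\Var_TF\le Cb^2\Big(\sum_{e\in T}\sigma_e^4\Big)^{1/2}\quad\mbox{if all edges of $T$ contain a common index.}
\end{equation}
Let $\nabla_eF=\frac12(F|_{\epsilon_e=1}-F|_{\epsilon_e=-1})$.

\begin{Proposition}\label{prop:signs}
If $|\sigma_e|\le\tau$ for all $e$, then, with a universal constant $C$,
$$\Var F\le CN\tau^2b^2\big(1+(\tau/\eta)^{2/3}\big).$$
\end{Proposition}
\begin{proof}
We write $\nabla_eF=\ell_e+\rho_e$. For $e=\{i,j\}$ with $i\neq j$, put
$$\ell_e=\sigma_e\big(f'(X^+)_{ij}+f'(X^-)_{ij}\big),$$
where $X^\pm$ is $X(\epsilon)$ with $\epsilon_e=\pm1$. For a diagonal edge put $\ell_e=\nabla_eF$, so that $|\ell_e|\le b\tau$. The matrix $X(\epsilon)$ equals each of $X^\pm$ with probability $1/2$. Hence the bound $\|f'(X)\|_2^2\le Nb^2$ and Lemma \ref{lem:trap} give
\begin{equation}\label{eq:split}
E\sum_e\ell_e^2\le CN\tau^2b^2,\qquad E\sum_{e\ni i}|\rho_e|\le Cb\tau^2/\eta\quad\mbox{for every $i$}.
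\end{equation}

Let $J$ be a random set containing each edge independently with probability $\delta$. For $e\in J$, let $x_e$, $x_e'$ and $x_e''$ be the averages of $\nabla_eF$, $\ell_e$ and $\rho_e$ over the signs in $J$. For $e\notin J$ let all three be zero. In terms of the Walsh coefficients of $F$,
$$E\sum_ex_e^2=\sum_T\hat F(T)^2\,|T|\,\delta(1-\delta)^{|T|-1},$$
and therefore
\begin{equation}\label{eq:restr}
\Var F=\int_0^1E\sum_ex_e^2\ \frac{d\delta}\delta.
\end{equation}

Fix $J$, the signs outside $J$, and an index $i$. The $x_e$ with $e\in J$ are the degree one Walsh coefficients of $F$ as a function of the signs in $J$. If $T\subset J$ consists of $n$ edges containing $i$, then Bessel's inequality and (\ref{eq:row}) give $\sum_{e\in T}x_e^2\le Cb^2\tau^2\sqrt n$. Thus the $n$th largest of the numbers $|x_e|$, $e\ni i$, is at most $Cb\tau n^{-1/4}$.

Put $U_i=\sum_{e\ni i}|x_e''|$. If $|x_e|>2|x_e'|$, then $|x_e|\le2|x_e''|$. So among the edges $e\ni i$ with this property, the $n$th largest $|x_e|$ is also at most $2U_i/n$. Consequently
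\begin{align*}
\sum_{e\ni i}x_e^2&\le4\sum_{e\ni i}x_e'^2+C\int_0^\infty\min\big(b^2\tau^2v^{-1/2},\,U_i^2v^{-2}\big)\,dv\\
&=4\sum_{e\ni i}x_e'^2+3C(b\tau)^{4/3}U_i^{2/3}.
\end{align*}
By Jensen's inequality and (\ref{eq:split}), $E\sum_ex_e'^2\le C\delta N\tau^2b^2$ and $EU_i\le C\delta b\tau^2/\eta$. Summing on $i$, we get
$$E\sum_ex_e^2\le CN\tau^2b^2\big(\delta+\delta^{2/3}(\tau/\eta)^{2/3}\big).$$
Insert this in (\ref{eq:restr}).
\end{proof}

We return to the model. From now on constants may depend on $p$, $M$ and $|s^{(2)}|_\infty$, but not on $\NNN$ or $\eta$.

\begin{Proposition}\label{prop:var}
Let Assumption \ref{ass} hold with $p<\infty$, and let $0<\eta\le1$. Then $\Var\trace f(X(\NNN))\le C[g]_\eta^2\,\eta^{-2\bar r_p}$.
\end{Proposition}
\begin{proof}
Let $W'$ be an independent copy of $W$. In the construction above take $A=\mathrm{diag}(D_i)+(W+W')/2$ and $\sigma_e=(W_e-W_e')/2$. Then $X(\epsilon)$ and $X(-\epsilon)$ are independent copies of $X$, so
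$$\Var\trace f(X)=\tfrac12E(F(\epsilon)-F(-\epsilon))^2\le2E\Var_\epsilon F.$$
Given $K>0$, put $\tau=K/\sqrt N$ and $L=\{e:|\sigma_e|>\tau\}$. By Efron--Stein, $E\Var_\epsilon F\le E\Var_{L^c}F+E\Var_LF$. Proposition \ref{prop:signs} gives
\begin{equation}\label{eq:small}
E\Var_{L^c}F\le Cb^2\big(K^2+K^{8/3}\eta^{-2/3}N^{-1/3}\big).
\end{equation}

We bound $E\Var_LF$ in two ways. With $V_e=\max(|W_e|,|W_e'|)\ge|\sigma_e|$, the moment assumption gives
$$E\one_{e\in L}V_e^2\le CK^{2-p}N^{-1},\qquad E\one_{e\in L}V_e^4\le CK^{4-p}N^{-2}.$$
First, order the indices and group the edges of $L$ by their smaller index. Efron--Stein for these $N$ groups, (\ref{eq:row}) and Jensen's inequality give
\begin{equation}\label{eq:large1}
E\Var_LF\le Cb^2(NK^{4-p})^{1/2}.
\end{equation}
Second, let $X^e$ be $X(\epsilon)$ with the random part of the entry at $e$ replaced by zero. It is independent of $(W_e,W_e')$. By (\ref{eq:deriv}) and Taylor's formula,
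$$|\nabla_eF|\le V_e|\partial_e\trace f(X^e)|+CV_e^2b/\eta,$$
$$\sum_eE|\partial_e\trace f(X^e)|^2\le CE\|f'(X)\|_2^2+C(b/\eta)^2E\|W\|_2^2\le CNb^2/\eta^2.$$
Efron--Stein for single edges now gives
\begin{equation}\label{eq:large2}
E\Var_LF\le Cb^2K^{4-p}\eta^{-2}\qquad(K\ge1).
\end{equation}

It remains to choose $K$. Recall that $b\le[g]_\eta/\eta$.

If $N\ge\eta^{-2r_p}$, take $K=\eta^{1-r_p}$. Then $\tau\le\eta$ and $K^{2-p}=\eta^2$. The right sides of (\ref{eq:small}) and (\ref{eq:large2}) are both at most $Cb^2\eta^{2-2r_p}$, which suffices.

If $N\le\eta^{-\bar r_p}$, the trivial bound $N^2|g|_\infty^2$ suffices.

Otherwise $N=\eta^{-\nu}$ with $\bar r_p<\nu<2r_p$. Take $K=\eta^{-\kappa}$, where
$$\kappa=\frac{\nu-4(\bar r_p-1)}{p-4}.$$
Then the right side of (\ref{eq:large1}) is $Cb^2\eta^{2-2\bar r_p}$. The right side of (\ref{eq:small}) obeys the same bound provided that
$$\kappa\le\bar r_p-1\qquad\mbox{and}\qquad8\kappa+2-\nu\le6(\bar r_p-1).$$
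For $\nu\le2r_p$ we have $\kappa\le(4-2r_p)/(p-4)=r_p-1$. This proves the first inequality, and also the second at $\nu=2r_p$. At $\nu=\bar r_p$ the second is equivalent to $(7p-4)\bar r_p\ge8p$, which is true. Since the second inequality is affine in $\nu$, it holds on the whole interval.
\end{proof}

\section{The mean}\label{sec:mean}
We need three moment inequalities. For independent centered variables $U_j$ with values in a Hilbert space, expansion of the fourth power gives
\begin{equation}\label{eq:hilbert}
E\Big|\sum U_j\Big|^4\le3\Big(\sum E|U_j|^2\Big)^2+\sum E|U_j|^4.
\end{equation}
For martingale differences $d_j$, Burkholder's inequality \cite[Theorem 21.1]{Bur} states that
\begin{equation}\label{eq:burk}
E\Big|\sum d_j\Big|^4\le CE\Big(\sum E(|d_j|^2\mid\mathcal F_{j-1})\Big)^2+C\sum E|d_j|^4.
\end{equation}
The third is a consequence of Efron--Stein.

\begin{Lemma}\label{lem:ES4}
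Let $Y$ and $h_e\ge0$ be bounded functions of finitely many independent variables indexed by $e$. Let a superscript $e$ indicate that the $e$th variable has been resampled. Suppose that $|Y-Y^e|\le h_e+h_e^e$, and put $T=\sum_eh_e^2$. Then
$$E|Y-EY|^2\le2ET,\qquad E|Y-EY|^4\le CET^2.$$
\end{Lemma}
\begin{proof}
The first bound is Efron--Stein. For the second assume $EY=0$. When $h_e\ge h_e^e$, we have $||Y|^2-|Y^e|^2|\le4h_e(|Y|+h_e)$. By Efron--Stein and exchangeability, $\Var|Y|^2\le32E(T|Y|^2+T^2)$. Hence
$$E|Y|^4\le36ET^2+32(ET^2)^{1/2}(E|Y|^4)^{1/2},$$
which implies the claim.
\end{proof}

The next proposition is stated for arbitrary real $D_i$ and an arbitrary symmetric matrix $S$ with nonnegative entries. The $m_i$ are given by (\ref{eq:qve}).

\begin{Proposition}\label{prop:qve}
There are universal constants $c_0\in(0,1/2)$ and $C$ with the following property. Let $W$ be real symmetric of size $N$, with independent centered entries on and above the diagonal, and put $v_{ij}=EW_{ij}^2$. Suppose that $0<\tau\le c_0\eta$ and that, for all $i$ and $j$,
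$$|W_{ij}|\le\frac\eta4,\qquad S_{ij}\le\tau^2,\qquad\sum_l|v_{il}-S_{il}|\le\tau^2,\qquad EW_{ij}^4\le\tau^2\Big(v_{ij}+\frac{\eta^2}N\Big).$$
Then the resolvent $G$ of $X=\mathrm{diag}(D_i)+W$ satisfies, for every $i$,
$$\int|EG_{ii}(x+\ii\eta)-m_i(x+\ii\eta)|\,dx\le C\tau^2/\eta^2.$$
\end{Proposition}
\begin{proof}
Fix $z=x+\ii\eta$ and $i$. Note that $v_{ij}\le2\tau^2$. Put
$$V=\mathrm{diag}(S_{ij})_j,\qquad Y=\trace VG,\qquad\omega=z-D_i+EY,\qquad\gamma=\im\omega\ge\eta.$$

{\em Step 1: fluctuations of $Y$.} Resampling the entry at $e=\{j,l\}$ changes $X$ to $X'=X+tB_e$ with $|t|\le\eta/2$. By the formula for rank one perturbations,
$$\trace V(X+t\uv_j\uv_l^T-z)^{-1}=Y-\frac{t(GVG)_{jl}}{1+tG_{jl}},\qquad|1+tG_{jl}|\ge\frac12.$$
For $j\ne l$ the same intermediate matrix is reached from $X'$, as in Lemma \ref{lem:trap}. For $j=l$ it is $X'$ itself. So Lemma \ref{lem:ES4} applies with $h_e=\eta|(GVG)_{jl}|$. By (\ref{eq:ward}),
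$$T\le\eta^2\|GVG\|_2^2\le\|VG\|_2^2\le\tau^2\im Y/\eta.$$
We obtain in turn
\begin{equation}\label{eq:Y}
E|Y-EY|^2\le2\tau^2\gamma/\eta,\qquad E(\eta+\im Y)^2\le3\gamma^2,\qquad E|Y-EY|^4\le C\tau^2\gamma^2.
\end{equation}

{\em Step 2: the quadratic form.} Let $H$ be the resolvent of $X$ with row and column $i$ removed, padded with zeros. Thus $H_{jj}=G_{jj}-G_{ij}^2/G_{ii}$ for all $j$. Put
$$a_j=W_{ij},\qquad Q=\sum_{j,l}a_jH_{jl}a_l,\qquad\bar Q=\sum_jv_{ij}H_{jj}.$$
By (\ref{eq:ward}),
\begin{equation}\label{eq:QY}
|\bar Q-Y|\le\frac1\eta\sum_j|v_{ij}-S_{ij}|+\tau^2\sum_j\frac{|G_{ij}|^2}{|G_{ii}|}\le\frac{2\tau^2}\eta.
\end{equation}
In particular $\rho:=\eta+\im\bar Q\le2(\eta+\im Y)$.

Put $\varsigma^2=\tau^2\rho/\eta$ and $\beta_j=\sum_lv_{il}|H_{jl}|^2$. The hypotheses and (\ref{eq:ward}) give
$$\beta_j\le2\tau^2\im H_{jj}/\eta\le1,\qquad\sum_jv_{ij}\beta_j\le2\varsigma^2,\qquad\sum_jEa_j^4\,|H_{jj}|^2\le\varsigma^2.$$
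Write $E_i$ for expectation over row $i$, and decompose
$$Q-\bar Q=\sum_j(a_j^2-v_{ij})H_{jj}+2\sum_ja_jL_j,\qquad L_j=\sum_{l<j}H_{jl}a_l.$$
It follows that $E_i|Q-\bar Q|^2\le C\varsigma^2$.

We turn to fourth moments. The terms of the first sum are bounded by $\eta$, so by (\ref{eq:hilbert}) its fourth moment is at most $3\varsigma^4+\eta^2\varsigma^2$. To the second sum we apply (\ref{eq:burk}). We have $\sum_jv_{ij}|L_j|^2=|\sum_la_ly_l|^2$, where the vector $y_l=(v_{ij}^{1/2}H_{jl}\one_{j>l})_j$ satisfies $|y_l|^2\le\beta_l$. Since $Ea_j^4\le\eta^2v_{ij}$, inequality (\ref{eq:hilbert}) gives
$$E_i\Big(\sum_jv_{ij}|L_j|^2\Big)^2\le C(\varsigma^4+\eta^2\varsigma^2),\qquad E_i|L_j|^4\le4\beta_j.$$
Therefore $E_i|Q-\bar Q|^4\le C(\varsigma^4+\eta^2\varsigma^2)\le C\tau^2\rho^2$. Averaging with the help of (\ref{eq:Y}), we get
\begin{equation}\label{eq:Q}
E|Q-\bar Q|^2\le C\tau^2\gamma/\eta,\qquad E|Q-\bar Q|^4\le C\tau^2\gamma^2.
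\end{equation}

{\em Step 3: the approximate equation.} By Schur's formula, $-1/G_{ii}=\omega+\Delta$, where
$$\Delta=-W_{ii}+(Q-\bar Q)+(\bar Q-Y)+(Y-EY).$$
From (\ref{eq:Y}), (\ref{eq:QY}) and (\ref{eq:Q}),
$$|E\Delta|\le2\tau^2/\eta,\qquad E|\Delta|^2\le C\tau^2\gamma/\eta,\qquad E|\Delta|^4\le C\tau^2\gamma^2.$$
We have $|\omega+\Delta|\ge\eta$ and $|\omega|\ge\gamma$. Splitting according to whether $|\Delta|\le|\omega|/2$, we find
$$E\frac{|\Delta|^2}{|\omega+\Delta|}\le\frac{2E|\Delta|^2}{|\omega|}+\frac{4E|\Delta|^4}{\eta|\omega|^2}\le\frac{C\tau^2}\eta.$$
Put $u_i=EG_{ii}$. The identity
$$1+\omega G_{ii}=\frac\Delta\omega-\frac{\Delta^2}{\omega(\omega+\Delta)}$$
gives $|1+\omega u_i|\le C\tau^2/(\eta|\omega|)$. This is at most $1/2$ if $c_0$ is small, and then $|u_i|\ge1/(2|\omega|)$. Dividing by $u_i$, we conclude that for every $i$
\begin{equation}\label{eq:approx}
-1/u_i=z+\varepsilon_i-D_i+(Su)_i,\qquad\varepsilon:=\max_i|\varepsilon_i|\le C\tau^2/\eta\le\eta/2.
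\end{equation}

{\em Step 4: stability.} Choose $i$ to maximize $\delta_i=|u_i-m_i|/(\im u_i\im m_i)^{1/2}$, and put $\Gamma=((S\im u)_i(S\im m)_i)^{1/2}$. Subtracting (\ref{eq:qve}) from (\ref{eq:approx}) and using Cauchy--Schwarz, we get
$$\frac{|u_i-m_i|}{|u_i||m_i|}\le\varepsilon+\delta_i\Gamma.$$
The imaginary parts of the two equations give
$$\frac{\im u_i}{|u_i|^2}\ge\frac\eta2+(S\im u)_i,\qquad\frac{\im m_i}{|m_i|^2}=\eta+(S\im m)_i.$$
So the left side of the previous display is at least $\delta_i(\eta/2+\Gamma)$. Hence $\delta_i\le2\varepsilon/\eta$. Thus $|u_j-m_j|\le C(\tau/\eta)^2(\im u_j+\im m_j)$ for all $j$. Now integrate over $x$.
\end{proof}

\begin{Proposition}\label{prop:mean}
Let Assumption \ref{ass} hold with $p<\infty$, let $0<\eta\le1$, and let $f=P_\eta*g$. Then
$$|E\trace f(X(\NNN))-N\langle\mu_\NNN,f\rangle|\le C[g]_\eta\,\eta^{-2r_p}.$$
\end{Proposition}
\begin{proof}
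Put $\zeta=\eta^{-2r_p}/N$ and $\tau^2=C_0\zeta\eta^2$, where $C_0\ge1$ is a large constant. If $\tau>c_0\eta$, the trivial bound $2N|g|_\infty$ suffices. Assume therefore that $\tau\le c_0\eta$, so that $\zeta\le1$.

Let $\hat W_{ij}$ be the centered version of $W_{ij}\one_{|W_{ij}|\le\eta/8}$. For $n=1,2$,
\begin{equation}\label{eq:tail}
E|W_{ij}|^n\one_{|W_{ij}|>\eta/8}\le CN^{-p/2}\eta^{n-p}=C\eta^n\zeta^{(p-2)/2}/N\le C\eta^n\zeta/N.
\end{equation}
In particular $E\|W-\hat W\|_1\le\sum_{i,j}E|W_{ij}-\hat W_{ij}|\le CN\eta\zeta$. By (\ref{eq:lip}), replacing $W$ by $\hat W$ changes $E\trace f(X)$ by at most $C[g]_\eta N\zeta$.

We check that $\hat W$ satisfies the hypotheses of Proposition \ref{prop:qve} when $C_0$ is large. The first is clear. The second and third follow from $1/N\le\zeta\eta^2$ and from (\ref{eq:tail}) with $n=2$. For the fourth put $K=\eta^{1-r_p}$, so that $K^2/N=\zeta\eta^2$ and $K^{2-p}=\eta^2$. Splitting at $|\hat W_{ij}|=K/\sqrt N$ gives
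$$E\hat W_{ij}^4\le\frac{K^2}NE\hat W_{ij}^2+\frac{CK^{4-p}}{N^2}=\zeta\eta^2\Big(E\hat W_{ij}^2+\frac{C\eta^2}N\Big).$$
By that proposition and (\ref{eq:poisson}), the remaining difference is at most $C|g|_\infty N\zeta$. Since $N\zeta=\eta^{-2r_p}$, the proof is complete.
\end{proof}

\section{Proofs of Lemma \ref{lem:extend} and Theorems \ref{thm:det} and \ref{thm:rand}}\label{sec:proofs}
Sum Propositions \ref{prop:var} and \ref{prop:mean} over the decomposition of Lemma \ref{lem:LP}, using Minkowski's inequality for the first. For $f\in C^r(\RR)$ this gives, uniformly in $k$,
\begin{align}
\Var Z_k(f)&\le C_r\|f\|_{C^r}^2&&(r>\bar r_p),\label{eq:A}\\
|EZ_k(f)|&\le C_r\|f\|_{C^r}&&(r>2r_p).\label{eq:B}
\end{align}
The case $p=\infty$ follows by taking a large finite exponent. It remains to identify the limits for a dense class of functions. We abbreviate $N=N_k$ and $X=X(\NNN_k)$.

\begin{Lemma}\label{lem:out}
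There is $R$, depending only on $|D|_\infty$, $|d^{(2)}|_\infty$ and $|s^{(2)}|_\infty$, with the following property. Let $h$ be measurable and vanish on $[-R,R]$. Suppose that $h$ is bounded if $p<\infty$, or of polynomial growth if $p=\infty$. Then $E|Z_k(h)|\to0$.
\end{Lemma}
\begin{proof}
We take $R$ so large that all $\mu_\NNN$ are supported in $[-R,R]$. We use the following bound from \cite[Corollary 3.12 and Remark 3.13]{BvH}. If a symmetric matrix $U$ has independent centered entries bounded by $\tau$, and $\sum_jEU_{ij}^2\le\sigma^2$ for all $i$, then
$$P(\|U\|\ge C\sigma+t)\le N\exp(-t^2/(C\tau^2)).$$

Suppose that $p<\infty$, and choose $\delta>0$ with $p(1/2-\delta)>2$. Let $\Pi$ be the number of entries of $W$ exceeding $N^{-\delta}$ in absolute value. Let $X'$ be $X$ with these entries of $W$ replaced by zero. Then $E\Pi\le MN^{2-p(1/2-\delta)}\to0$ and $\|EX'-EX\|\to0$. For suitable $R$ and large $N$, the cited bound gives $P(\|X'\|>R)\le N\exp(-cN^{2\delta})$. If $\|X'\|\le R$, then at most $\mathrm{rank}(X-X')\le\Pi$ eigenvalues of $X$ lie outside $[-R,R]$. This proves the claim for bounded $h$.

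If $p=\infty$, the same argument shows that $P(\|X\|>R)$ decays faster than any power of $N$. Each moment of $\|X\|$ grows at most polynomially in $N$. The claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{A comparison model}
Here $p$ is finite; if the assumption holds with $p=\infty$, take $p=5$. Fix $K\ge1$ with $K^2\ge|s^{(2)}|_\infty$. We construct bounded independent centered variables $\xi_{ij}^K$ with the same variances as the $\xi_{ij}$.

On the diagonal take $\pm d^{(2)}(c_i)^{1/2}$ with equal probabilities. For $i\ne j$ let $n_l=E\xi_{ij}^l$. If $n_2=0$, take $\xi_{ij}^K=0$. Otherwise put $\kappa^2=n_4/n_2$. If $\kappa\le K$, we prescribe the moments $(n_2,n_3,n_4)$. If $\kappa>K$, we prescribe $(n_2,0,K^2n_2)$. In both cases the prescribed triple $(n_2,n_3',n_4')$ satisfies $n_4'\ge n_2^2+n_3'^2/n_2$; in the first case this is Cauchy--Schwarz for $\xi$ and $\xi^2-n_2$.

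Choose $a,a'>0$ with $a-a'=n_3'/n_2$ and $aa'=n_4'/n_2-(n_3'/n_2)^2$. Then $aa'\ge n_2$. Let $\xi_{ij}^K$ take the values $a$ and $-a'$ with probabilities
$$\frac{n_2}{a(a+a')}\qquad\mbox{and}\qquad\frac{n_2}{a'(a+a')},$$
and the value $0$ otherwise. This variable is centered and has the prescribed moments. It is bounded by $2K$, because $a^2-aa'+a'^2=n_4'/n_2\le K^2$.

H\"older's inequality gives $\kappa^{p-2}n_2\le M$, and $|n_3|\le\kappa n_2$. Hence
\begin{equation}\label{eq:match}
|E\xi_{ij}^l-E(\xi_{ij}^K)^l|\le MK^{4-p}\qquad(l=3,4;\ i\ne j).
\end{equation}

The new model satisfies Assumption \ref{ass} with $p=\infty$, and with $s^{(4)}$ replaced by $s_K^{(4)}=\min(s^{(4)},K^2s^{(2)})$. It has the same $\mu_\NNN$ and the same $R$. We mark its other quantities by a superscript $K$. Averaging (\ref{eq:match}) over $i,j\in\NNN_k$ and letting $k\to\infty$ shows that $\int(s^{(4)}-s_K^{(4)})\,d\theta^{\otimes2}\le MK^{4-p}$. So by (\ref{eq:limits}), for every polynomial $q$,
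\begin{equation}\label{eq:Klim}
E_q^K\to E_q,\qquad(\sigma_q^K)^2\to\sigma_q^2\qquad(K\to\infty).
\end{equation}

\begin{Lemma}\label{lem:swap}
Let $f$ be smooth with compact support. Let $\phi(y)=y$, or $\phi(y)=e^{\ii ty}$ with $t$ real. Then, with $C$ independent of $K$,
$$\limsup_{k\to\infty}|E\phi(Z_k(f))-E\phi(Z_k^K(f))|\le CK^{4-p}.$$
\end{Lemma}
\begin{proof}
By Duhamel's formula, $\partial_e^n\trace e^{\ii yX}$ equals $(\ii y)^n$ times an average of terms $\trace(B_eU_1\cdots B_eU_n)$. Here $U_l=e^{\ii y_lX}$, and the distribution of $(y_1,\dots,y_n)$ does not depend on $e$. Each such term is bounded by $2$. If $n$ is odd and $e=\{i,j\}$ with $i\ne j$, every product in the expansion of this trace contains a factor $(U_l)_{ij}$. Also $\sum_{i,j}|(U_l)_{ij}|^2=N$. By Fourier inversion and the chain rule, the function $\mathcal H(X)=\phi(\trace f(X)-N\langle\mu_{\NNN_k},f\rangle)$ therefore satisfies
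\begin{equation}\label{eq:H}
|\partial_e^n\mathcal H|\le C\quad(1\le n\le5),\qquad\sum_e|\partial_e^3\mathcal H|^2\le CN.
\end{equation}

Let $X_u$ take each entry independently from $X$ with probability $u$, and from $X^K$ otherwise. Let $h_e(y)$ be the value of $\mathcal H$ at $X_u$ with the random part of the entry at $e$ replaced by $y$. Then
$$\frac d{du}E\mathcal H(X_u)=\sum_eE\big(h_e(W_e)-h_e(W_e^K)\big),$$
where $h_e$ is independent of $W_e$ and $W_e^K$.

Since the first two moments agree, the diagonal edges contribute $O_K(N^{-1/2})$ in total. For the other edges, expand $h_e$ at $0$ to fourth order. The remainder is at most $C\min(y^4,|y|^5)\le C|y|^{p'}$, where $p'=\min(p,5)$. It contributes $O_K(N^{2-p'/2})=o(1)$. By (\ref{eq:match}) the fourth order terms contribute at most $CK^{4-p}$, and the third order terms at most $CK^{4-p}N^{-3/2}\sum_eE|h_e'''(0)|$. Finally, (\ref{eq:H}) gives
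$$\sum_eE|h_e'''(0)|\le\sum_e\big(E|\partial_e^3\mathcal H(X_u)|+CN^{-1/2}\big)\le CN^{3/2}.$$
Integration over $0\le u\le1$ finishes the proof.
\end{proof}

\subsection{End of the proofs}
Put $I=[-R-1,R+1]$. Fix a smooth function $\chi$ supported in $I$ and equal to $1$ on $[-R,R]$. Let $q$ be a polynomial.

Apply Theorem \ref{thm:AZ} and Lemma \ref{lem:out} to the comparison model. They show that $Z_k^K(q\chi)$ converges in distribution to a Gaussian variable of mean $E_q^K$ and variance $(\sigma_q^K)^2$, with convergence of the means. Now let $K\to\infty$, using Lemma \ref{lem:swap} and (\ref{eq:Klim}). We find that $EZ_k(q\chi)\to E_q$, and that $Z_k^\circ(q\chi)$ converges in distribution to a centered Gaussian variable of variance $\sigma_q^2$. Together with (\ref{eq:A}), (\ref{eq:B}) and Fatou's lemma, this proves Lemma \ref{lem:extend}.

Let $f$ be a test function of class $C^r$ with $r>\bar r_p$. Choose $r'\in(\bar r_p,r)$ and polynomials $q_n\to f$ in $C^{r'}(I)$. By (\ref{eq:A}) and Lemma \ref{lem:out},
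$$\limsup_{k\to\infty}E|Z_k^\circ(f)-Z_k^\circ(q_n\chi)|\le C\|f-q_n\|_{C^{r'}(I)}.$$
The right side tends to $0$ and $\sigma_{q_n}\to\sigma_f$, which proves Theorem \ref{thm:rand}. If $r>2r_p$, choose $r'>2r_p$. Then (\ref{eq:B}) and Lemma \ref{lem:out} give $EZ_k(f)\to E_f$ in the same way. Combined with Theorem \ref{thm:rand}, this proves Theorem \ref{thm:det}.
\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
The example is a sparse random graph whose few nonzero entries are as large as the moment assumption permits.

\subsection{The construction}
Take the color space $\{0\}\cup\{1/k:k\ge1\}$, with $\theta=\delta_0$ and $D=d^{(2)}=0$. Let $\NNN_k$ consist of $N_k=2^{4^k}$ letters of color $1/k$. Put
$$J_k=\begin{cases}N_k^{1/p}&(p<\infty),\\ \log N_k&(p=\infty),\end{cases}\qquad\varrho_k=\frac1{25N_k},\qquad\lambda_k=\frac{J_k}{\sqrt{N_k}}.$$
For distinct $i,j\in\NNN_k$, let $\xi_{ij}=\pm J_k$ with probability $\varrho_k/2$ each, and $\xi_{ij}=0$ otherwise. All other $\xi_{ij}$ are zero. Thus $s^{(n)}(1/k,1/k)=J_k^n\varrho_k$ for $n=2,4$, and $s^{(n)}=0$ elsewhere. These functions are continuous because $p>4$, and Assumption \ref{ass} holds.

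The matrix $X(\NNN_k)$ is $\lambda_k$ times the signed adjacency matrix of an Erd\H os--R\'enyi graph with edge probability $\varrho_k$. The measure $\mu_{\NNN_k}$ is the semicircle law supported in $|x|\le2\lambda_k/5$.

Let $h$ be smooth and supported in $(1/2,2)$, with $0\le h\le1$ and $h(1)=1$. Put
$$f_n(x)=\sum_{k\ \mathrm{even}}N_k^{-n/2}h(x/\lambda_k)\qquad(n=1,2).$$
The summands have disjoint supports at geometrically decreasing scales. For $p<\infty$ we have $N_k^{-n/2}=\lambda_k^{nr_p}$, so $f_n\in C^{nr_p}$. For $p=\infty$ we have $N_k^{-n/2}=o(\lambda_k^n)$, so $f_n$ has $n$ continuous derivatives. Since $N_{k+1}=N_k^4$, we also have $N_k\langle\mu_{\NNN_k},f_n\rangle\le N_kN_{k+1}^{-1/2}\to0$.

\subsection{Odd $k$}
We have $0\le f_n\le1$ everywhere, and $f_n\le N_k^{-2}$ on $(-\infty,\lambda_{k-1}/2]$. The ratio $\lambda_{k-1}/\lambda_k$ exceeds a fixed positive power of $N_k$. The norm of $X(\NNN_k)$ is at most $\lambda_k$ times the maximal degree, so it exceeds $\lambda_{k-1}/2$ with probability $o(1/N_k)$. Hence $E\trace f_n(X(\NNN_k))\to0$. Therefore $Z_k^\circ(f_1)$ and $Z_k(f_2)$ tend to $0$ in probability along odd $k$.

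\subsection{Even $k$}
Write $N=N_k$, and let $\Pi$ be the number of components of the graph that consist of a single edge. Each of them has eigenvalues $\pm\lambda_k$ and contributes $N^{-n/2}$ to $\trace f_n(X)$. A second moment computation gives $\Pi/N\to e^{-2/25}/50$ in probability. Since $f_2\ge0$, the variables $Z_k(f_2)\ge\Pi/N-o(1)$ do not tend to $0$.

For $f_1$, condition on the set $U$ of vertices lying in components of size at most $2$, and on the submatrix indexed by its complement. Then $\trace f_1(X)-\Pi/\sqrt N$ is determined. With probability tending to one, $u:=|U|\ge N/2$, since about $e^{-1/25}N$ vertices are isolated. Counting matchings of $U$ shows that the conditional law $\pi$ of $\Pi$ satisfies
$$\frac{\pi(l+1)}{\pi(l)}=\frac{(u-2l)(u-2l-1)}{2(l+1)}\cdot\frac{\varrho_k}{1-\varrho_k}.$$
This ratio decreases in $l$. When $u\ge N/2$, it crosses $1$ at a mode $l_*$ whose distance from both $0$ and $u/2$ is at least $cN$. It is therefore $1+O(N^{-1/2})$ for $|l-l_*|\le\sqrt N$. So $\pi(l)\ge c\pi(l_*)$ on this range, whence $\max\pi=O(N^{-1/2})$. Consequently $P(|Z_k^\circ(f_1)|\le\delta)\le C\delta+o(1)$ for every $\delta>0$.

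Thus neither sequence tends to $0$ along even $k$, and neither converges in distribution.
\qed

\section{Concluding remark}
We expect Theorem \ref{thm:rand} to hold for all $r>r_p$ also when $p>12$, but we have not proved this. In particular, for $p=\infty$ the exponents $1<r\le8/7$ remain open. The only obstacle is the term $(\tau/\eta)^{2/3}$ in Proposition \ref{prop:signs}. Without it, the choice $K=\eta^{1-r_p}$ in Proposition \ref{prop:var} would work for every $N$. Removing that term would amount to a variance form of the concentration inequality of \cite{GZ} for bounded entries, with no convexity assumption on the test function.

\end{document}
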